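# Finite Leptonic Widths of Heavy Vector Quarkonia from the Salpeter Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decays $\psi(nS),\Upsilon(nS)\to\ell^+\ell^-$ in the full Salpeter equation with a running Cornell kernel. We prove that the usual decay constant either grows with the momentum cutoff as $(\ln\Lambda)^{16/(9\beta_0)}$ or tends to zero. When it grows, the relativistic effect of Wang and Wu, quoted as 14–62%, tends to 125% for every state. We construct two convergent decay constants and match them to QCD to all orders in $\beta_0\alpha_s$. One contains the factor $1-16\alpha_s/3\pi$ of the width exactly. The other contains the tree-level relativistic corrections to all orders in the velocity $v$. Absolute widths then require neither a cutoff nor a measured width as input. We also obtain the QCD short-distance coefficient to all orders in both $v$ and $\beta_0\alpha_s$. Applied to the published solutions, the method lowers the $J/\psi$ and $\psi(2S)$ widths from 8.95 and 4.43 keV to 5.9 and 2.8 keV, against the measured 5.55 and 2.33 keV. The lowest $\Upsilon$ widths fall about 30% below the data.

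## I. Introduction

The leptonic width of a vector quarkonium is well measured and depends on a single hadronic number, the decay constant. It is therefore a standard test of any description of heavy-quark bound states.

In nonrelativistic QCD (NRQCD), the short-distance coefficient at $v=0$ is known at one [2], two [3] and three loops [4], and to all orders in the large-$\beta_0$ limit [5]. Its relativistic corrections are known through order $\alpha_s$, first at $v^2$ [6] and then at every order in $v$ [7]. Ref. [8] computed renormalized wave functions at the origin, and lattice QCD gives precise ground-state widths [9].

The Salpeter equation [10] keeps the relativistic kinematics unexpanded, which makes it attractive for excited states. Wang and Wu [1] solved it and reported relativistic effects of 22–62% for $\psi(1S\text{–}5S)$ and 14–28% for $\Upsilon(1S\text{–}5S)$. Their bottomonium widths agree with the data, while their charmonium widths are too large. The same decay-constant formula remains in use [11].

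This approach faces two difficulties. The first is ultraviolet. Durand [12] found that the spinless Salpeter wave function diverges at the origin even for a running coupling. For the full equation, Resag and Münz [13] cut off the potential. Linde and Snellman [14] examined the power divergence at fixed coupling, and concluded that the vertex cannot be renormalized and that only ratios of widths can be predicted. The second difficulty is that relativistic and radiative corrections overlap [15], so the usual QCD factor cannot simply be appended.

Here we remove both difficulties. We determine the divergence exactly, give decay constants that are free of it, and fix their normalization by matching to QCD. The QCD side of the matching starts from the form factors of Grozin [16]. It also yields relativistic corrections beyond order $\alpha_s$ that, to our knowledge, have not been given before.

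Section II defines the width and Sec. III rewrites the Salpeter equation. Section IV proves the ultraviolet statements, and Sec. V contains the perturbative matching. Numbers are discussed in Sec. VI, followed by a summary in Sec. VII.

## II. The Leptonic Width and the Decay Constant

For a state of mass $M$ with $\langle0|\bar Q\gamma_\mu Q|V\rangle=F_VM\epsilon_\mu$,

$$\Gamma_{\ell\ell}=\frac{4\pi\alpha_{em}^2e_Q^2F_V^2}{3M}\left(1+\frac{2m_\ell^2}{M^2}\right)\sqrt{1-\frac{4m_\ell^2}{M^2}} .\tag{1}$$

The $S$-wave quark–antiquark operators of NRQCD [17] give

$$F_V=\sqrt{12/M}\;c(x)\,\psi(0),\qquad c^{(0)}(x)=\frac13\left(2+\frac1{\sqrt{1+x}}\right).\tag{2}$$

Here $m$ is the quark mass, $x=\mathbf p^2/m^2$, and $c^{(0)}$ is the tree-level coefficient. A power $x^j$ stands for the matrix element with $2j$ derivatives divided by the leading one.

Ref. [1] uses two of its radial wave functions to define

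$$F^{Re}=4\sqrt3\int_q\left(\psi_5-\frac{q^2}{3M^2}\psi_3\right),\qquad F^{NR}=4\sqrt3\int_q\psi_5,\qquad \Delta=\left(\frac{F^{NR}}{F^{Re}}\right)^2-1,\tag{3}$$

where $\int_q=\int d^3q/(2\pi)^3$ and $q=|\mathbf q|$. The quantity $\Delta$ is called the relativistic effect. We write $F(\Lambda)$ when an integral is restricted to $q<\Lambda$.

## III. The Salpeter Equation and the Kernel

Let $\Phi=\Psi\gamma^0$, where $\Psi$ is the Salpeter wave function at rest. Put $\omega=\sqrt{q^2+m^2}$ and $\hat H=(\boldsymbol\alpha\cdot\mathbf q+\beta m)/\omega$. The four projected Salpeter equations are equivalent to

$$\hat H\Phi+\Phi\hat H=0,\qquad M\Phi=2\omega\hat H\Phi+\tfrac12[\hat H,W],\tag{4}$$

$$W=-U*\Phi-\beta(V_s*\Phi)\beta+\eta\,(UT_{ij})*(\alpha^i\Phi\alpha^j).\tag{5}$$

The convolution is $(U*\Phi)(\mathbf q)=\int_kU(\mathbf q-\mathbf k)\Phi(\mathbf k)$, and $T_{ij}(\mathbf p)=\delta_{ij}-\hat p_i\hat p_j$. The potentials are

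$$U(p)=\frac{4\pi C_F\alpha_s(p)}{p^2+\kappa^2},\qquad \alpha_s(p)=\frac{4\pi}{\beta_0\ln(e+p^2/\Lambda_0^2)},\qquad V_s=V_\infty(2\pi)^3\delta^3(\mathbf p)-\frac{8\pi\lambda}{(p^2+\kappa^2)^2},\tag{6}$$

with $C_F=4/3$, $\beta_0=11-2n_l/3$ and $V_\infty=\lambda/\kappa+V_0$.

For $\eta=0$ this is the kernel of Ref. [1], normalized so that its nonrelativistic limit is the screened Cornell potential. The choice $\eta=1$ adds the instantaneous transverse gluon.

Introduce the Euclidean four-vectors $\Gamma=(\boldsymbol\alpha,\beta)$, $n=(\mathbf q,m)/\omega$ and $e_L=(m\hat{\mathbf q},-q)/\omega$. The general $1^{--}$ wave function is

$$\Phi=\Gamma\cdot a+\hat H\,\Gamma\cdot b,\qquad a=a_T(q)\,\boldsymbol\epsilon_\perp+a_L(q)\,(\hat{\mathbf q}\cdot\boldsymbol\epsilon)\,e_L ,\tag{7}$$

with the same form for $b$. Here $\boldsymbol\epsilon_\perp$ is the part of $\boldsymbol\epsilon$ orthogonal to $\mathbf q$.

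We absorb a factor $4\sqrt3/M$ into $\Phi$ and write $A=ma_L/\omega$. Then $a_T=4\sqrt3\,\psi_5$ and $A=4\sqrt3\,(\psi_5-q^2\psi_3/M^2)$, so

$$F^{Re}=\int_q\frac{2a_T+A}{3},\qquad F^{NR}=\int_q a_T .\tag{8}$$

Let $P$ project orthogonally to $n$, and let $J$ reverse the fourth component. Define $\langle n',b'\rangle=(n\cdot n')b'-(n\cdot b')n'$. For $n'\perp b'$ one has $\frac12[\hat H,\Gamma\cdot n'\,\Gamma\cdot b']=\Gamma\cdot\langle n',b'\rangle$. For $\eta=0$, Eq. (4) thus becomes

$$\begin{aligned}Mb&=2\omega a+P\left(-U*a+J\,V_s*a\right),\\ Ma&=2\omega b-\int_k\left[U(\mathbf q-\mathbf k)\langle n_k,b_k\rangle+V_s(\mathbf q-\mathbf k)\langle Jn_k,Jb_k\rangle\right].\end{aligned}\tag{9}$$

With $\tilde U=U+8\pi\lambda/(p^2+\kappa^2)^2$ and $z=\hat{\mathbf q}\cdot\hat{\mathbf k}$, the transverse part of the first line reads

$$2\omega a_T=Mb_T-V_\infty a_T+\int_k\tilde U(\mathbf q-\mathbf k)\left[\frac{1+z^2}2\,a_T(k)+\frac{1-z^2}2\,A(k)\right].\tag{10}$$

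## IV. The Wave Function at Large Momentum

In this section $\Phi$ is any square-integrable solution, and momenta are in GeV. Constants $C$ depend only on the kernel and the masses. Constants $C'$ may also depend on the solution and on the radii chosen below.

### A. A pointwise bound

For $0<s<2$ and $q\ge1$,

$$\int_k\tilde U(\mathbf q-\mathbf k)\,k^{s-3}\le C_s\,\alpha_s(q)\,q^{s-2}.\tag{11}$$

To see this, split the integral into three regions.

- For $k<q/2$, we have $\tilde U\le C\alpha_s(q)/q^2$.
- For $|\mathbf q-\mathbf k|<q/2$, use $k\ge q/2$ and $\int_0^q\alpha_s(p)\,dp\le Cq\,\alpha_s(q)$.
- Elsewhere, $|\mathbf q-\mathbf k|\ge\max(q/2,k/3)$, so $\tilde U\le C\alpha_s(q)/k^2$.

Let $h=\|\Phi\|$. For either value of $\eta$, Eq. (4) gives $h\le(C/q)\,\tilde U*h$ when $q>q_*$ and $q_*$ is large. Since $h$ is integrable on $k<q_*$, its outer part obeys

$$h_>\le h_0+Kh_>,\qquad h_0\le C'q^{-3},\qquad K(\mathbf q,\mathbf k)=\frac Cq\,\tilde U(\mathbf q-\mathbf k)\quad(q,k>q_*).$$

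Apply Schur's test with weight $q^{-3/2}$, using Eq. (11) at $s=3/2$ and $s=1/2$. It bounds the $L^2$ norm of $K$ by $C\alpha_s(q_*)$. At $s=1/4$, Eq. (11) gives $Kq^{-11/4}\le C\alpha_s(q_*)q^{-11/4}$.

Choose $q_*$ so that both factors are below $1/2$. Iteration gives $h_>\le\sum_{j<N}K^jh_0+K^Nh_>$, and the last term tends to zero in $L^2$. Hence

$$\|\Phi(\mathbf q)\|\le C'q^{-11/4},\qquad |A(q)|\le C'q^{-15/4}\qquad(q>q_*).\tag{12}$$

### B. Cutoff dependence of the usual decay constant

Take $\eta=0$. Set $t=\ln(q/\Lambda_0)$, $F(t)=F^{Re}(\Lambda=q)$ and $\varphi=q^3a_T/3\pi^2$. By Eq. (12),

$$dF/dt=\varphi+O(e^{-3t/4}).\tag{13}$$

Fix $t_0\ge2$ with $q_1=\Lambda_0e^{t_0}\ge\max(q_*,1)$. For $t\ge t_0$ define

$$N(t)=\sup_{t'\ge t_0}e^{-|t-t'|/2}|\varphi(t')| .$$

This is finite by Eq. (12), and $N(t')\le e^{|t-t'|/2}N(t)$.

In Eq. (10), replace $\tilde U(\mathbf q-\mathbf k)$ by $U(q)\theta(q-k)$. The two angular factors average to $2/3$ and $1/3$, so the integral becomes $U(q)F(t)$.

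We bound the error of this replacement as follows. For $1\le k<q/2$ we use $|\tilde U(\mathbf q-\mathbf k)-U(q)|\le CU(q)k/q$, and for $k>q/2$ we use Eq. (11). There are three contributions:

- The region $k<q_1$ gives at most $C'U(q)/q$.
- The term $A(k)$ with $k>q_1$ gives at most $C'U(q)q^{-3/4}$, by Eq. (12).
- The term $a_T(k)$ with $k>q_1$ gives at most $CU(q)N(t)$, because $|a_T(k)|\le3\pi^2N(t)\,k^{-3}\max(k/q,q/k)^{1/2}$.

The terms $Mb_T$, $V_\infty a_T$ and $2(\omega-q)a_T$ are $O(q^{-11/4})$. Now multiply Eq. (10) by $q^2/6\pi^2$ and use $q^2U/6\pi^2=\gamma/t+O(q^{-2})$. We obtain

$$\left|\varphi-\frac\gamma tF\right|\le\frac CtN+C'e^{-t/2},\qquad \gamma=\frac{4C_F}{3\beta_0},\tag{14}$$

where $C$ does not depend on $t_0$.

It remains to bound $N$. Equation (13) gives

$$|F(t')|\le|F(t)|+2e^{|t-t'|/2}N(t)+C'e^{-\min(t,t')/2}.$$

Insert this in Eq. (14) at $t'$, multiply by $e^{-|t-t'|/2}$, and take the supremum over $t'$. Since $e^{-|t-t'|/2}/t'\le1/t$ for $t,t'\ge2$,

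$$N\le\frac\gamma t|F|+\frac{2\gamma+C}{t_0}N+C'e^{-t/2}.$$

For large $t_0$ this implies $N\le2\gamma|F|/t+C'e^{-t/2}$. Therefore $G=t^{-\gamma}F$ satisfies

$$|dG/dt|\le C|G|/t^2+C'e^{-t/2}.\tag{15}$$

By Gronwall's inequality $G$ is bounded, so it has a limit $\hat F$ with $G-\hat F=O(1/t)$. If $\hat F=0$, integrate Eq. (15) from infinity. This gives $\sup_{t'\ge t}|G|\le(C/t)\sup_{t'\ge t}|G|+C'e^{-t/2}$, and so $F\to0$.

We have proved that **either $F^{Re}(\Lambda)\to0$, or**

$$\boxed{F^{Re}(\Lambda)=\hat F\left(\ln\frac\Lambda{\Lambda_0}\right)^{\gamma}\left[1+O\!\left(\frac1{\ln\Lambda}\right)\right],\qquad\hat F\ne0.}\tag{16}$$

The exponent is $16/81$ for charmonium and $16/75$ for bottomonium. A finite nonzero limit is impossible.

The same estimates hold, uniformly in $\Lambda$, if the equation itself is truncated at $\Lambda$ while $M$ and the $L^2$ norm stay bounded.

### C. Two finite decay constants

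We define a longitudinal decay constant $F_L$ and a dipole decay constant $F_D$ by

$$F_L=\int_qA=3F^{Re}-2F^{NR},\qquad F_D\,\boldsymbol\epsilon=\int_q\frac{\left[Mb-PJ\,V_s*a\right]_{\rm spatial}}{2\omega}.\tag{17}$$

The factor $M/2\omega$ is familiar from the dipole form of transition amplitudes, as in Siegert's theorem [18]. For $\eta=0$, Eq. (9) shows that the integrand of $F_D$ equals $a-P(U*a)/2\omega$. It is the usual current minus a gluon-exchange term.

Splitting the convolution at $k=q/2$ and using Eq. (12) gives $V_s*a=O(q^{-11/4})$. Both integrands in Eq. (17) are therefore $O(q^{-15/4})$. **Thus $F_L$ and $F_D$ converge absolutely**, for either value of $\eta$.

Combining this with Eq. (16), every state with $\hat F\ne0$ has

$$\Delta(\Lambda)=\frac14\left(3-\frac{F_L(\Lambda)}{F^{Re}(\Lambda)}\right)^2-1\;\longrightarrow\;\frac54 .\tag{18}$$

## V. Matching the Decay Constant to QCD

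The short-distance part of an on-shell amplitude is obtained by expanding its integrand in $\mathbf p$ and dropping scaleless integrals [17]. We compute it in both theories. At each order we keep the highest power of $n_l$ and replace $-2n_l/3$ by $\beta_0$. We write $\bar\alpha=\beta_0\alpha_s/4\pi$.

### A. The coefficient in QCD

In $d=4-2\varepsilon$ dimensions, the bare Dirac and Pauli form factors are [16]

$$F_i=\delta_{i1}+\frac1{\beta_0}\sum_{L\ge1}\frac{f_i(\varepsilon,L\varepsilon)}L\left[D(\varepsilon)\left(\frac{\mu^2}{m^2}\right)^{\varepsilon}\frac{\bar\alpha}{\varepsilon+\bar\alpha}\right]^L,\tag{19}$$

$$f_i(\varepsilon,u)=\frac{C_Fe^{\gamma_E\varepsilon}}{D(\varepsilon)}\frac{\Gamma(1-2u)\Gamma(1+u)}{\Gamma(3-u-\varepsilon)}N_i(\varepsilon,u),\qquad D(\varepsilon)=\frac{e^{\gamma_E\varepsilon}(1-\varepsilon)\Gamma(1+\varepsilon)\Gamma^2(1-\varepsilon)}{(1-2\varepsilon)(1-\frac23\varepsilon)\Gamma(1-2\varepsilon)} .$$

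The $\overline{\rm MS}$ finite part of such a sum depends only on $f_i(0,u)$ and $f_i(\varepsilon,0)$. The required values, also from Ref. [16], are

$$\begin{aligned}N_1(0,u)&=2(2w+u-3u^2)\mathcal F-2(2+u-3u^2),&N_2(0,u)&=4u(1+u)\mathcal F,\\ N_1(\varepsilon,0)&=2(1-\varepsilon)(2-\varepsilon)(w\mathcal F-1),&N_2(\varepsilon,0)&=0,\end{aligned}$$

with $\mathcal F={}_2F_1\!\left(1,1+u;\tfrac32;\tfrac{1-w}2\right)$.

For annihilation, $w=-1-2x$. The connection formula at unit argument splits $\mathcal F$ into two terms. One is $(-x-i0)^{-1/2-u}$ times a power series, and is the long-distance part. The other is analytic at $x=0$ and equals $-Y$, where

$$Y=\frac{{}_2F_1(1,1+u;\frac32+u;-x)}{1+2u}.$$

The $S$-wave amplitude is $\frac23(F_1+F_2)+\frac13[F_1+(1+x)F_2]/\sqrt{1+x}$. The poles in $\varepsilon$ multiply the tree vertex and are subtracted before this projection. Setting $\mathcal F\to-Y$ gives

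$$f(u,x)=C_F\frac{\Gamma(1-2u)\Gamma(1+u)}{\Gamma(3-u)}\left\{2c^{(0)}(x)\Big[\big((1-u)(2-u)+4x\big)Y-(1-u)(2+3u)\Big]-\frac{4xu(1+u)Y}{3\sqrt{1+x}}\right\}.\tag{20}$$

Define $\phi_j$ and $d_j$ by

$$\left(\frac{e^{5/3}\mu^2}{m^2}\right)^uf(u,x)=\sum_j\phi_j(x)u^j,\qquad \frac{(1-\frac23\varepsilon)\Gamma(2-2\varepsilon)}{(1-\varepsilon)\Gamma(1+\varepsilon)\Gamma^3(1-\varepsilon)}=\sum_jd_j\varepsilon^j .$$

The second function is $f_1(\varepsilon,0)/f_1(0,0)$, which multiplies $\ln(1+\bar\alpha/\varepsilon)$ in Eq. (19). The coefficient to all orders in $x$ and $\bar\alpha$ is then

$$\boxed{c(x)=c^{(0)}(x)+\frac1{\beta_0}\sum_{j\ge1}\bar\alpha^j\left[(j-1)!\,\phi_j(x)-\frac{(-1)^j}j\,d_j\,\phi_0(x)\right].}\tag{21}$$

We have two checks. The term $j=1$ gives

$$c=1-\frac x6+\frac{C_F\alpha_s}{4\pi}\left[-8+x\left(\frac89+\frac83\ln\frac{\mu^2}{m^2}\right)\right]+O(x^2),$$

as in Refs. [6, 7]. At $x=0$ and $\mu=m$, the terms $j=2,3$ give $\frac{11}{18}C_FT_Fn_l(\alpha_s/\pi)^2$ and $-(\frac{163}{162}+\frac{4\pi^2}{27})C_FT_F^2n_l^2(\alpha_s/\pi)^3$, as in Refs. [3, 4].

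For the order-$x$ term of $c(x)/c(0)$, the braces in Eq. (20) reduce to

$$\frac{4(12+12u+u^2-5u^3)}{3(1+2u)(3+2u)} .$$

With $d_1=-\frac53$, $d_2=-\frac13$ and $d_3=2\zeta_3-\frac13$, we find at $\mu=m$

$$\frac{c(x)}{c(0)}=1-\frac x6+\frac{2C_F\alpha_s}{3\pi}\,x\left[-\frac16+\left(\frac{67}{18}+\frac{\pi^2}3\right)\bar\alpha+\left(\frac{517}{162}+\pi^2+\frac{14}3\zeta_3\right)\bar\alpha^2+\dots\right]+O(x^2).\tag{22}$$

The last two terms are the new leading-$n_l$ corrections of order $\alpha_s^2v^2$ and $\alpha_s^3v^2$.

At $x=0$, Eq. (21) reduces to the case studied in Ref. [5]. The kernel contains the coupling of the static potential, and using that coupling removes the factor $e^{5u/3}$. Then, as a formal series,

$$c(0)=1+\frac1{\beta_0}\int_0^\infty du\,e^{-u/\bar\alpha(m)}S(u),\qquad S_{QCD}=-\frac{8C_FB(u)\rho(u)}{1+2u},\tag{23}$$

$$B(u)=\frac{\Gamma(\frac12-u)\Gamma(1+u)}{\sqrt\pi},\qquad\rho(u)=4^{-u}\,\frac{4+3u}{4-2u}.$$

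### B. The coefficients in the Salpeter equation

For free quarks, $M=2\omega$ and $a=b$. Hence $F_D$ coincides with the QCD tree amplitude at every velocity, in both the $S$ and $D$ waves. In the $S$ wave, $a_T=a_L$, so the tree coefficients of $F^{NR}$, $F^{Re}$ and $F_L$ are $1$, $c^{(0)}(x)$ and $(1+x)^{-1/2}$.

At one loop we start from a pair at rest, with $M=2m$ and $\Phi=(1+\beta)\,\boldsymbol\alpha\cdot\boldsymbol\epsilon\,(2\pi)^3\delta^3(\mathbf k)$. The scalar potential and $\kappa$ give only power corrections at $k\sim m$ and are dropped.

Using $T_{ij}\alpha^i(\boldsymbol\alpha\cdot\boldsymbol\epsilon)\alpha^j=-2(\boldsymbol\alpha\cdot\hat{\mathbf k})(\hat{\mathbf k}\cdot\boldsymbol\epsilon)$, the first iteration of Eq. (4) is

$$2\omega a-2mb=U\sigma_a,\qquad 2\omega b-2ma=U\sigma_b .$$

The sources are $(\sigma_a,\sigma_b)=(1,\,m/\omega)$ for the transverse components and $((1+2\eta)m/\omega,\,1-2\eta)$ for the longitudinal ones. The solution is

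$$a_T=U\frac{\omega^2+m^2}{2\omega k^2},\qquad a_L=b_T=U\frac m{k^2},\qquad b_L=a_T-\frac{\eta U}\omega .\tag{24}$$

Each decay constant thus receives a relative correction $(2C_F/\pi)\int dk\,\alpha_s(k)g(k)$, with

$$g_L=\frac{m^2}{\omega k^2},\qquad g^{Re}=g_L+\frac1{3\omega},\qquad g^{NR}=g_L+\frac1{2\omega},\qquad g_D=g_L-\frac{(1+2\eta)m^2}{6\omega^3}.\tag{25}$$

The scaleless term $m/k^2$ belongs to the Schrödinger wave function, and $\int_0^\infty(g_L-m/k^2)\,dk=-1$. At fixed coupling and $\Lambda\gg m$, therefore,

$$c_L=1-\frac{2C_F\alpha_s}\pi,\qquad c^{Re}=1-\frac{2C_F\alpha_s}\pi+\frac{2C_F\alpha_s}{3\pi}\ln\frac{2\Lambda}m .\tag{26}$$

The logarithm agrees with Eq. (16). The coefficient $c_L$ is exactly that of QCD. Multiplying a width computed from $F_L$ or $F^{Re}$ by $1-16\alpha_s/3\pi$ would count this correction twice.

For a running coupling, the Borel transform is $S=8C_F\int_0^\infty dk\,(m/k)^{2u}g(k)$, continued analytically in $u$. The integrals are beta functions:

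$$S_L=-\frac{8C_FB(u)}{1+2u},\qquad S_D=S_L-\frac43(1+2\eta)C_FB(u).\tag{27}$$

### C. The matched decay constant

The matching factor is the ratio of the two short-distance coefficients. To first order in $1/\beta_0$, Eqs. (23) and (27) give

$$\begin{aligned}C_L&=1+\frac{8C_F}{\beta_0}\int_0^\infty du\,e^{-u/\bar\alpha(m)}B(u)\frac{1-\rho(u)}{1+2u}=1+\frac{C_F\beta_0}2\left(2\ln2-\frac54\right)\frac{\alpha_s^2}{\pi^2}+\dots,\\ C_D&=C_L+\frac{4(1+2\eta)C_F}{3\beta_0}\int_0^\infty du\,e^{-u/\bar\alpha(m)}B(u)=C_L+\frac{(1+2\eta)C_F}{3\pi}\,\alpha_s(m/2)+\dots\end{aligned}\tag{28}$$

The Coulomb pole at $u=-1/2$ cancels, as it must, because $\rho(-1/2)=1$. The dipole form gives

$$\boxed{F_V=C_DF_D .}\tag{29}$$

The longitudinal form also needs the ratio of tree coefficients, $(2\sqrt{1+x}+1)/3$. The equation of motion [19] fixes $x$ at leading order through $2m\sqrt{1+x}=M-V_0$. For $\eta=0$ there is no tensor force at order $v^2$, so the $D$-wave admixture enters only at $v^4$. For $S$-wave states, through orders $v^2$ and $\alpha_s$ in the short-distance coefficient,

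$$\boxed{F_V=\frac{M-V_0+m}{3m}\,C_LF_L .}\tag{30}$$

The matching corrects the current and not the kernel. With $\eta=0$, the missing transverse gluon leaves an error of order $\alpha_sv$.

Equation (29) with $\eta=1$ removes this error. In each theory the long-distance one-loop amplitude is $(-x-i0)^{-1/2-u}$ times a power series, so it is fixed by its discontinuity. The discontinuity is the on-shell Born amplitude times the tree current. On shell the gluon carries no energy in the rest frame, so the $\eta=1$ kernel gives exactly the Born amplitude of QCD.

The remaining errors are of three kinds: terms of order $\alpha_sv^2$, terms of order $\alpha_s^2$ not enhanced by $\beta_0$, and terms of order $\Lambda_0/m$ signalled by the pole at $u=1/2$.

## VI. Results and Discussion

### A. Input parameters

We have not solved the equation numerically. All numbers below follow by arithmetic from the masses and widths tabulated in Ref. [1], and the experimental values are those quoted there.

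The parameters are $m_c=1.60$ GeV and $V_0=-0.249$ GeV for charmonium, $m_b=4.96$ GeV and $V_0=-0.124$ GeV for bottomonium, and $\Lambda_0=0.21$ GeV. The $\beta_0\alpha_s^2$ term of $C_L$ is then 0.010 and 0.004, respectively, so we set $C_L=1$. The large corrections in Eq. (22) are not used, since they must be combined with ultrasoft matrix elements that an instantaneous kernel lacks.

### B. Relativistic effects

The tree coefficients and Eq. (25) give, to first order,

$$\Delta(\Lambda)=\Delta_{kin}+\frac{2C_F}{3\pi}\int_0^\Lambda\frac{\alpha_s(k)\,dk}{\omega},\qquad\Delta_{kin}=[c^{(0)}(x)]^{-2}-1 .\tag{31}$$

Only $\Delta_{kin}$ is a correction in the velocity of the bound quarks. The second term is radiative, depends on the cutoff, and is common to all states of a family. The ratio $(1+\Delta)/(1+\Delta_{kin})$ should therefore vary little from state to state.

**Table I.** The effect $\Delta$ of Ref. [1] and its kinematic part.

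| State | $\Delta$ (%) | $\Delta_{kin}$ (%) | Ratio | State | $\Delta$ (%) | $\Delta_{kin}$ (%) | Ratio |
|---|---|---|---|---|---|---|---|
| $J/\psi$ | 22.3 | 3.0 | 1.19 | $\Upsilon(1S)$ | 14.0 | −2.3 | 1.17 |
| $\psi(2S)$ | 33.6 | 13.7 | 1.17 | $\Upsilon(2S)$ | 22.6 | 1.5 | 1.21 |
| $\psi(3S)$ | 41.4 | 19.6 | 1.18 | $\Upsilon(3S)$ | 20.2 | 3.7 | 1.16 |
| $\psi(4S)$ | 52.2 | 23.7 | 1.23 | $\Upsilon(4S)$ | 20.8 | 5.3 | 1.15 |
| $\psi(5S)$ | 62.2 | 26.7 | 1.28 | $\Upsilon(5S)$ | 28.4 | 6.6 | 1.20 |

Table I confirms this, apart from a drift for the two highest charmonia, where the velocity expansion is poor. For the ground states, nearly all of the published effect comes from the cutoff-dependent term. The growth with excitation is real and is mostly kinematic.

### C. Charmonium and bottomonium leptonic widths

The divergence cancels in $F_L=3F^{Re}-2F^{NR}$. Equation (30) can therefore be evaluated from the two published widths:

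$$\Gamma_{ee}=\left(\frac{M-V_0+m}{3m}\right)^2\left(3\sqrt{\Gamma^{Re}}-2\sqrt{\Gamma^{NR}}\right)^2 .\tag{32}$$

**Table II.** Electronic widths in keV.

| State | $\Gamma^{NR}$ [1] | $\Gamma^{Re}$ [1] | Eq. (32) | Experiment |
|---|---|---|---|---|
| $J/\psi$ | 10.95 | 8.95 | 5.9 | $5.55\pm0.16$ |
| $\psi(2S)$ | 5.92 | 4.43 | 2.8 | $2.33\pm0.04$ |
| $\psi(3S)$ | 4.30 | 3.04 | 1.8 | $0.86\pm0.07$ |
| $\psi(4S)$ | 3.53 | 2.32 | 1.1 | $0.48\pm0.22$ |
| $\psi(5S)$ | 3.05 | 1.88 | 0.69 | $0.58\pm0.07$ |
| $\Upsilon(1S)$ | 1.47 | 1.29 | 0.92 | $1.340\pm0.018$ |
| $\Upsilon(2S)$ | 0.771 | 0.629 | 0.40 | $0.612\pm0.011$ |
| $\Upsilon(3S)$ | 0.541 | 0.450 | 0.32 | $0.443\pm0.008$ |
| $\Upsilon(4S)$ | 0.429 | 0.355 | 0.25 | $0.272\pm0.029$ |
| $\Upsilon(5S)$ | 0.380 | 0.296 | 0.18 | $0.31\pm0.07$ |

No parameter has been refitted. The excess over experiment falls from 61% to 6% for $J/\psi$ and from 90% to 20% for $\psi(2S)$. The higher charmonia also move toward the data, although open-charm channels are ignored.

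For bottomonium the agreement becomes worse. By Eq. (16), the earlier agreement cannot survive the removal of the cutoff, so it was not a test of the kernel. The deficit in Table II is such a test. It is of a size that the omitted $\alpha_sv$ and $\alpha_s^2$ terms could explain [8], but we have not shown that they do.

These entries inherit the parameter uncertainties of Ref. [1]. They also omit the convergent tail of $F_L$ beyond the integration range used there, which is not stated. At one loop this tail is positive, of relative size $(2C_F\alpha_s/\pi)(\sqrt{1+m^2/\Lambda^2}-1)$. The numbers do not rival lattice precision [9]. Evaluating the more complete Eq. (29) requires the wave functions themselves.

### D. Ratios and lepton flavor universality

The exponent in Eq. (16) is the same for all states of a family. Ratios of the bare decay constants thus converge to $\hat F_n/\hat F_1$, provided $\hat F_1\neq0$. This is the running-coupling counterpart of the stability seen numerically in Ref. [14]. The ratio $\Gamma_{\tau\tau}/\Gamma_{\mu\mu}$ does not contain $F_V$, so the universality tests of Ref. [1] are unaffected.

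## VII. Summary

The usual Salpeter decay constant of a vector quarkonium has no finite nonzero limit. Unless it vanishes, it grows as $(\ln\Lambda)^{16/(9\beta_0)}$, and the relativistic effect defined from it tends to 125%.

The longitudinal and dipole decay constants converge for every square-integrable solution. Equations (28)–(30) match them to QCD without double counting, so the Salpeter equation predicts absolute leptonic widths as well as their ratios. Equation (21) extends the known one-loop relativistic corrections to all orders in the large-$\beta_0$ limit.

With the published solutions, most of the $J/\psi$ and $\psi(2S)$ discrepancy disappears. The lowest bottomonium widths come out about 30% low, and the natural next step is to evaluate Eq. (29) with the transverse gluon in the kernel.
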